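# Nonabelian Poincaré duality after stabilizing: a proof by cutting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that the stabilized scanning map for topological chiral homology of an open manifold is a homology equivalence. We deduce this from the classical case of Euclidean space by a single induction on handles. We cut the manifold along parallel cocores, after spreading out the stabilizing particles so that every piece receives infinitely many. The proof uses neither nonabelian Poincaré duality nor McDuff's theorem on configuration spaces. It applies to both of the models that Miller treats.

## 1. The theorem

Let $n\ge2$. Let $M$ be the interior of a connected smooth $n$-manifold $\bar M$, not necessarily compact, with nonempty boundary. Until §4, $M$ is parallelized and $A$ is a well-based algebra over the little $n$-disks operad. Write $P$ for the commutative monoid $\pi_0A$.

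Call a sequence $a_1,a_2,\dots$ in $A$ *cofinal* if, for every $m\geq 0$, each element of $P$ divides some product $a_{m+1}\cdots a_{m'}$. This holds if every component, or every member of a generating set of $P$, occurs infinitely often. Let $t_i$ bring in a particle labelled $a_i$ from infinity, and let $T_i$ be the corresponding map of mapping spaces. The definitions are recalled in §2.

**Theorem** (Miller [Mi, Theorem 1.1]). *For a cofinal sequence, scanning induces an integral homology equivalence*
$$\operatorname{hocolim}_{t_i}\int_MA\longrightarrow \operatorname{hocolim}_{T_i}\operatorname{Map}^c(M,B^nA).$$
*Each $T_i$ is a weak equivalence, so the target is weakly equivalent to $\operatorname{Map}^c(M,B^nA)$.*

### Previous work

For grouplike $A$, scanning is a weak equivalence without stabilizing. This is the nonabelian Poincaré duality of Salvatore [Sa] and Lurie [Lu]. Ayala and Francis [AF] gave a short proof of it from their excision theorem. The case of free algebras goes back to McDuff [Mc] and Bödigheimer [Bö].

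For general $A$, Miller gave one proof for each of two models.

- For the bar construction, he starts from the theorem for free algebras on $M$. He commutes mapping spaces with geometric realization, and compares different stabilization maps by an inductive computation in Segal's spectral sequence.
- For Salvatore's model, he combines the Euclidean case with a relative duality theorem, itself proved by quasifibrations and handle induction. He then verifies McDuff's homology fibration criterion, checks that the monodromy is trivial, and compares Serre spectral sequences.

Kupers and Miller [KM1, KM2] apply the theorem. Miller and Palmer [MP] refine the homology fibration method for configuration spaces. I know of no simpler proof for general $A$ in the literature.

### What is new

The contribution is the proof. We choose the cuts so that every component of every cut manifold again satisfies the hypotheses of the theorem. The inductive step is then just the fact that homotopy colimits preserve homology equivalences. No localization has to be moved past a gluing construction. This removes the need for relative configuration spaces, quasifibrations, homology fibrations and spectral sequence computations. No scanning theorem is assumed for any manifold other than $\mathbb R^n$.

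Two ingredients are borrowed. Removing parallel cocores to lower the handle index comes from Weiss's manifold calculus [We]. The infinite join in Lemma 1 is Milnor's [Mn].

### Inputs

The one substantial input is the classical result that Miller's theorem generalizes.

**Group completion** ([Ma2, Theorem 2.3]; in this form, [GM, Theorem 1.14] for the trivial group). *For $n\geq2$ and any field of coefficients, the canonical map $\eta:A\to\Omega^nB^nA$ induces a ring isomorphism*
$$H_*(A)[P^{-1}]\cong H_*(\Omega^nB^nA).$$

Spaces are compactly generated, and "equivalence" means weak homotopy equivalence. We use the following standard facts about homotopy colimits. They commute with one another and with taking homotopy fibres over a fixed base. They preserve equivalences and homology equivalences. A space with a numerable open cover is the homotopy colimit of the finite intersections of the cover [Se, Proposition 4.1].

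## 2. Definitions and basic properties

Let $D$ denote the little $n$-disks operad and its monad. For $U\subset M$ open, let $D_U(k)$ be the space of $k$ framed embeddings of the open unit disk in $U$ with disjoint images. These spaces form a right $D$-module. Taking centres gives an equivalence $D_U(k)\to\operatorname{Conf}_k(U)$ to the ordered configuration space.

For a based space $X$, put $D_UX=\coprod_kD_U(k)\times_{\Sigma_k}X^k/\sim$, where disks labelled by the basepoint are deleted. Define
$$F(U)=\int_UA=|p\mapsto D_UD^pA|,\qquad Y=B^nA=|p\mapsto\Sigma^nD^pA|,$$
$$G(U)=\operatorname{Map}^c(U,Y)=\operatorname{Map}_*(U^+,Y).$$
The space $Y$ is well-based and $(n-1)$-connected. The scanning map $s:F(U)\to G(U)$ sends disks $e_i$ with labels $z_i\in D^pA$ to the map $e_i(v)\mapsto v\wedge z_i$, extended by the basepoint.

Both $F$ and $G$ are functors of $U$, and $s$ is natural. For disjoint $U$ and $V$, superposition gives homeomorphisms
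$$F(U)\times F(V)\xrightarrow{+}F(U\sqcup V),\qquad G(U)\times G(V)\xrightarrow{+}G(U\sqcup V).\tag{1}$$
These sums are natural, associative, commutative and unital, and $s$ preserves them.

A *sequence of cuts* in $U$ is an infinite sequence $Z_1,Z_2,\dots$ of disjoint submanifolds of dimension less than $n$, each closed as a subset of $U$. For a finite nonempty set $I$ of indices, put $Z_I=\bigcup_{i\in I}Z_i$.

**Lemma 1.** *For $\Phi=F$ or $G$, the following maps are equivalences:*

- *(a) $\Phi(U')\to\Phi(U)$, if the inclusion $U'\subset U$ is isotopic through embeddings to a diffeomorphism;*
- *(b) $\operatorname{hocolim}_l\Phi(U_l)\to\Phi(U)$, if $U$ is the increasing union of open sets $U_l$;*
- *(c) $\operatorname{hocolim}_I\Phi(U\setminus Z_I)\to\Phi(U)$, for any sequence of cuts.*

*Proof for $F$.* First take $\Phi=\operatorname{Conf}_k$. Then (a) and (b) are clear. A configuration meets at most $k$ cuts, so the open sets $\operatorname{Conf}_k(U\setminus Z_i)$ cover $\operatorname{Conf}_k(U)$. Their finite intersections are the sets $\operatorname{Conf}_k(U\setminus Z_I)$, which gives (c). Hence all three properties hold for $U\mapsto D_U(k)$.

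The properties are preserved by products with a fixed space and by homotopy colimits of functors, and $F$ is built from the $D_U(k)$ by these operations. Indeed, $\Sigma_k$ acts freely on $D_U(k)$. For well-based $X$, the space $D_UX$ is obtained by successively attaching $D_U(k)\times_{\Sigma_k}X^k$ along the subspace where some label is the basepoint, whose inclusion is a cofibration. Finally, $F(U)$ is the realization of a proper simplicial space. (The proofs of these point-set facts in [Ma1, §2 and Appendix] apply to $D_U$ as they do to $D$.)

*Proof for $G$.* Part (a) holds because extension by the basepoint depends continuously on the embedding.

Since $Y$ is well-based, we may replace $G(U)$ by the equivalent space of maps that equal the basepoint outside a compact set, topologized as the colimit over compact sets. A compact family of such maps has a common compact support, which gives (b).

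For (c), restriction gives a homotopy fibre sequence
$$G(U\setminus Z_I)\longrightarrow G(U)\longrightarrow\prod_{i\in I}\operatorname{Map}^c(Z_i,Y),$$
natural in $I$. Here the second map is a Serre fibration by homotopy extension, and a tubular neighbourhood deforms maps trivial on $Z_I$ to maps trivial near $Z_I$.

Fix $f\in G(U)$, and let $N_i$ be the space of compactly supported nullhomotopies of $f|_{Z_i}$. It is nonempty, because $\dim Z_i<n$ and $Y$ is $(n-1)$-connected. The homotopy fibre of $G(U\setminus Z_I)\to G(U)$ over $f$ is naturally equivalent to $\prod_{i\in I}N_i$. So the homotopy fibre of the map in (c) is the infinite join
$$\operatorname{hocolim}_I\prod_{i\in I}N_i\simeq N_1*N_2*\cdots.$$
This is weakly contractible, since each finite join is coned off in the next. ∎

A *disk* in $M$ is an open subset diffeomorphic to $\mathbb R^n$.

**Lemma 2.** *For each disk $V$ there are equivalences $A\to F(V)$ and $\Omega^nY\to G(V)$ under which $s$ corresponds to $\eta$. For disjoint disks $V_1,\dots,V_r\subset V$, the sum maps correspond up to homotopy to the $r$-fold products of $A$ and $\Omega^nY$.*

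*Proof.* Choose $e\in D_V(1)$. Use the map $a\mapsto(e;a)$ and extension by the basepoint along $e$. These carry $\eta$ to $s$ by definition.

The embedding $e$ is isotopic to a diffeomorphism onto $V$. So the second map is an equivalence, and so are the maps $e\circ-:D(k)\to D_V(k)$. The first map is therefore a composite of equivalences $A\to|D D^\bullet A|\to F(V)$, by [Ma1, 9.8] and the construction of $F$ described in Lemma 1.

Let $e_i$ be the embedding chosen for $V_i$. Since $n\ge2$, the space $D_V(r)$ is path connected. Join $(e_1,\dots,e_r)$ to $e\circ c$, where $c\in D(r)$. For $G$, this path is the required homotopy. For $F$, follow it by the $1$-simplex from $(e\circ c;z_1,\dots,z_r)$ to $(e;c(z_1,\dots,z_r))$. ∎

**Stabilization.** Use a collar to write $M=\bar M\cup(\partial\bar M\times[0,\infty))$, and put
$$M_i=M\setminus(\partial\bar M\times[i,\infty)).$$
Fix a relatively compact open $(n-1)$-disk $O\subset\partial\bar M$. Let $\langle a_i\rangle$ be a single relatively compact framed disk in $O\times(i-1,i)$, labelled $a_i$. Define
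$$t_i:F(M_{i-1})\to F(M_i),\quad \xi\mapsto\xi+\langle a_i\rangle,$$
and define $T_i:G(M_{i-1})\to G(M_i)$ by adding $s\langle a_i\rangle$. Then $st_i=T_is$.

By Lemma 1(a), $F(M_i)\simeq F(M)$ and $G(M_i)\simeq G(M)$. Under these equivalences, $t_i$ and $T_i$ agree up to homotopy with Miller's self-maps, which shrink the collar back after adding the particle. The homology of a telescope is the colimit of the homologies, so this difference does not affect the theorem.

Each $T_i$ is an equivalence. To see this, use Lemma 2 and the fact that $\pi_nY$ is a group to choose $y\in G(O\times(i,i+1))$ such that $s\langle a_i\rangle+y$ is nullhomotopic in $O\times(i-1,i+1)$. Then $(+y)\circ T_i$ is homotopic to the equivalence induced by $M_{i-1}\subset M_{i+1}$. The same argument applies to $+y$ in place of $T_i$. Thus $+y$ has both a left and a right inverse in the homotopy category, so it and $T_i$ are equivalences.

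## 3. Proof of the theorem

### Step 1. Group the particles into balls

By cofinality, choose $0=m_0<m_1<\cdots$ so that the class
$$b_j=a_{m_{j-1}+1}\cdots a_{m_j}\in P$$
is divisible by $a_1\cdots a_{m_{j-1}}$. Then
$$\text{each element of }P\text{ divides all but finitely many }b_j.\tag{2}$$

In $O\times(m_{j-1},m_j)\cong\mathbb R^n$, choose a closed round ball $B_j$ whose interior contains the particles $\langle a_i\rangle$ with $m_{j-1}<i\le m_j$. Let $x_j\in F(\operatorname{int}B_j)$ be their sum. By Lemma 2, its component is $b_j$. We call the $B_j$ *the balls*. They are disjoint and locally finite in $M$.

Call an open set *admissible* if each ball is either contained in it or disjoint from it. We will use the following observation twice.

**(∗)** *If $U$ is admissible and a closed subset $Z$ of $U$ contains no centre of a ball, then some diffeomorphism of $U$ fixes the centres and moves $Z$ off the balls.*

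Indeed, each $B_j\subset U$ contains a small concentric ball missing $Z$. Expand this onto $B_j$ by a radial diffeomorphism supported in a slightly larger ball in $U$. The supports are disjoint and locally finite.

### Step 2. State the theorem for every admissible set

Suppose $V\subset V'$ are admissible and contain finitely many balls. Map $F(V)\to F(V')$ by adding $x_j$ for each $B_j\subset V'\setminus V$. Map $G(V)\to G(V')$ by adding the corresponding $s(x_j)$. These maps are functorial and commute with $s$.

An *exhaustion* of an admissible set $U$ is an increasing sequence of admissible sets $V_l$ with union $U$, each containing finitely many balls. One example is $V_l=U\setminus\bigcup_{j>l}B_j$. Call $U$ **good** if, using the maps just defined,
$$s:\operatorname{hocolim}_lF(V_l)\longrightarrow\operatorname{hocolim}_lG(V_l)\tag{3}$$
is a homology equivalence.

This does not depend on the exhaustion. Let $(V'_m)$ be another one. For fixed $l$, the sets $V_l\cap V'_m$ increase to $V_l$ and eventually contain the same balls as $V_l$. By Lemma 1(b), the map (3) is equivalent to the map of homotopy colimits over the double sequence $V_l\cap V'_m$. That description is symmetric in the two exhaustions.

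The sets $M_{m_j}$ exhaust $M$. **So the theorem says that $M$ is good.**

**Lemma 3.** *An admissible set $U$ is good in each of the following cases.*

1. *It is a finite disjoint union of good sets.*
2. *It is an increasing union of good sets that all contain the same balls.*
3. *It has a sequence of cuts missing the balls, such that every $U\setminus Z_I$ is good.*
4. *It is a disk containing infinitely many balls.*

*Proof.* In case 1, exhaust each piece. By (1), the map (3) is equivalent to the product of the maps for the pieces. Apply the Künneth theorem.

In cases 2 and 3, write $(U_\alpha)$ for the given diagram of good sets, and choose an exhaustion $(V_l)$ of $U$. Then $(V_l\cap U_\alpha)_l$ exhausts $U_\alpha$, and no balls are added as $\alpha$ varies. By Lemma 1(b) or (c),
$$\operatorname{hocolim}_\alpha\operatorname{hocolim}_l\Phi(V_l\cap U_\alpha)\xrightarrow{\ \simeq\ }\operatorname{hocolim}_l\Phi(V_l)\qquad(\Phi=F,G).$$
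So (3) is a homotopy colimit of homology equivalences.

In case 4, identify $U$ with $\mathbb R^n$ and choose concentric spheres, with radii increasing to infinity, that avoid the centres of the balls. By (∗), we may move the spheres off the balls. They then bound an exhaustion of $U$ by disks $V_l$.

Fix a field and put $R=H_*(A)$. By Lemma 2 and group completion, the homology of (3) is the colimit of copies of $R\to R[P^{-1}]$. The $l$-th transition map multiplies by the product $c_l$ of those $b_j$ with $B_j\subset V_{l+1}\setminus V_l$.

Every element of the kernel or cokernel of $R\to R[P^{-1}]$ is killed by some $a\in P$. By (2), this $a$ divides infinitely many $c_l$. So the kernel and cokernel vanish in the colimit. Thus (3) is a homology equivalence over every field, and hence over $\mathbb Z$. ∎

### Step 3. Cut

For an annulus the argument is as follows. Spread the balls around a boundary circle, and cut along radial arcs. Each sector is a disk containing infinitely many balls, so Lemma 3 applies. The general case repeats this one handle at a time.

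**Proposition 4.** *Let $U$ be a connected admissible set containing infinitely many balls. If $U$ is diffeomorphic to the interior of a compact manifold $K$, then $U$ is good.*

*Proof.* Choose a handle decomposition of $K$, with handles attached in order of index and handles of equal index disjoint. Let $k$ be the largest index and $h$ the number of $k$-handles. We induct on $(k,h)$ lexicographically. If $k=0$, then $U$ is a disk and Lemma 3(4) applies. Assume $k\geq1$, and let $X\subset U=\operatorname{int}K$ be the set of centres of the balls in $U$.

*Spreading the centres.* The set $X$ is infinite, closed and discrete in $U$. It therefore accumulates at some component $S$ of $\partial K$. We change the identification $U\cong\operatorname{int}K$ so that $X$ accumulates at **every** point of $S$.

In a collar $S\times[0,1)$ of $S=S\times\{0\}$, choose centres $(q_i,\tau_i)$ with $\tau_i$ strictly decreasing to $0$. Choose a sequence $q'_i$ that accumulates at every point of $S$. Since $S$ is connected, an isotopy of $S$ moves $q_i$ to $q_i'$. Run this isotopy forwards and then backwards over a small interval around $\tau_i$, using disjoint intervals for different $i$. This defines a diffeomorphism of $\operatorname{int}K$ that takes each $(q_i,\tau_i)$ to $(q'_i,\tau_i)$, as required.

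*Choosing the cuts.* Choose a $k$-handle $D^k\times D^{n-k}$. If $k=1$, choose one that meets $S$. Such a handle exists, since otherwise $S$ would be the whole boundary of a $0$-handle, and that $0$-handle would be all of $K$.

As $X$ is countable, we can choose distinct points $z_i\to z_\infty$ in $\operatorname{int}D^k$ so that the cocores
$$Z_i=\{z_i\}\times\operatorname{int}D^{n-k}\qquad(1\le i\le\infty)$$
all miss $X$. Each of them is closed in $U$, and so is their union. Use those with $i<\infty$ as cuts. We check two properties of each component of $U\setminus Z_I$.

*It is simpler than $U$.* Let $K'$ be $K$ without the chosen handle, and let $Q$ be $D^k$ with $|I|$ small open balls removed. Then $U\setminus Z_I$ is diffeomorphic to the interior of $K'\cup(Q\times D^{n-k})$. Now $Q$ is a collar of $\partial D^k$ with $|I|-1$ handles of index $k-1$ attached, namely the walls between the holes. So each component is the interior of a compact manifold with at most $h-1$ handles of index $k$ and none of higher index.

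*It contains infinitely many centres.* If $k\ge2$, then $Z_I$ has codimension at least two. So $U\setminus Z_I$ is connected and contains all of $X$.

If $k=1$, each component borders a cut, because $U$ is connected. It therefore contains a slab $J\times\operatorname{int}D^{n-1}$, with $J\subset\operatorname{int}D^1$ an open interval. By our choice of handle, $S$ contains an arc $D^1\times\{v\}$ with $v\in\partial D^{n-1}$. Since $X$ accumulates at the points of $J\times\{v\}$, the slab contains infinitely many centres.

Finally, use (∗) to move all the cuts off the balls. This preserves both properties and makes the components admissible. They are good by induction. So every $U\setminus Z_I$ is good by Lemma 3(1), and $U$ is good by Lemma 3(3). ∎

### Step 4. Noncompact $\bar M$

If $\bar M$ is compact, Proposition 4 shows that $M$ is good.

In general, choose a proper smooth function $f:\bar M\to[0,\infty)$. Choose common regular values $r_1<r_2<\cdots$ of $f$ and $f|_{\partial\bar M}$, tending to infinity and exceeding $f$ on $O$. Let $W_l$ be the component of $\{f<r_l\}$ containing $O$, and put
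$$U_l=W_l\cup(\partial W_l\times[0,\infty))\subset M.$$
These connected open sets increase to $M$ and contain all the balls. Each is diffeomorphic to $W_l\setminus\partial W_l$, which is the interior of a compact manifold after rounding corners. By Proposition 4 and Lemma 3(2), $M$ is good. This proves the theorem. ∎

## 4. Salvatore's model

Section 3 used only Lemmas 1 and 2, group completion, and the fact that the sums (1) are equivalences preserved by $s$. We check these for Miller's second model. Here $M$ need not be parallelizable.

Let $A$ be a well-based algebra over the framed Fulton–MacPherson operad. Let $C(U;A)$ be Salvatore's space of particles with summable labels. Scanning records the part of a configuration lying in a small ball about each point. Its target $G(U)$ is the space of compactly supported sections of a bundle whose fibre is the $(n-1)$-connected delooping $Y=B^nA$. The Euclidean input is that $A\simeq C(\mathbb R^n;A)$ and that scanning $C(\mathbb R^n;A)\to\Omega^nY$ is a group completion [Sa, §4 and Theorem 6.3].

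**Naturality and sums.** Scanning depends on a radius, so we first make it strictly natural. Fix a complete Riemannian metric and a continuous function $\rho:M\to(0,1]$ smaller than the injectivity radius. Put
$$\epsilon_U(m)=\tfrac12\min\{\rho(m),d(m,M\setminus U)\},\qquad F(V)=\operatorname{hocolim}_{U\subset V}C(U;A),$$
using the Bousfield–Kan construction over the open subsets of $V$. This poset has a final object, so $F(V)\to C(V;A)$ is an equivalence.

A point of $F(V)$ consists of a chain $U_0\subset\dots\subset U_p$, barycentric coordinates $\lambda_i$, and a configuration in $U_0$. Scan the configuration with radius $\sum\lambda_i\epsilon_{U_i}$, taking the basepoint where this radius is zero. The radius lies between $\epsilon_{U_0}$ and $\epsilon_V$. So the result is a continuous section with compact support in $V$.

This defines a natural map $s:F\to G$, which is ordinary scanning on $C(V;A)\subset F(V)$. The sums (1) are again given by superposition. The map $s$ preserves them because $\epsilon_{U\sqcup U'}=\epsilon_U+\epsilon_{U'}$.

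**Lemma 1.** The proof for $G$ applies unchanged to sections. For $C(-;A)$, part (a) follows from continuous functoriality in embeddings.

For (b) and (c), filter by the number of particles [Sa, §4]. The $k$-th stage attaches the space of labelled Fulton–MacPherson configurations of $k$ particles along a cofibration: the inclusion of the subspace where particles collide or a label is the basepoint. Both spaces are preimages of $U^k/\Sigma_k$ under the maps to $M^k/\Sigma_k$ that record locations. The open cover argument for $\operatorname{Conf}_k$ therefore applies to both. Taking homotopy pushouts and the union gives (b) and (c).

**Lemma 2.** For an oriented disk $V$, use an oriented chart to identify $C(V;A)$ with $C(\mathbb R^n;A)\simeq A$, and $G(V)$ with $\Omega^nY$. Under these identifications $s$ is Euclidean scanning, since its homotopy class is independent of the metric and radius. Moving particles together until they collide multiplies their labels. So sums correspond to products when all the disks are compatibly oriented.

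Orientations affect §3 only in Lemma 3(4), where we orient all disks as subsets of $U$. This may replace some $b_j$ by $\bar b_j$, where $a\mapsto\bar a$ is the involution of $P$ induced by a reflection. Property (2) is unaffected, because both $a$ and $\bar a$ divide almost all $b_j$.

The proof in §3 now shows that scanning induces a homology equivalence
$$\operatorname{hocolim}_{t_i}C(M;A)\longrightarrow\operatorname{hocolim}_{T_i}G(M)\simeq G(M).$$
For parallelized $M$, the target is $\operatorname{Map}^c(M,B^nA)$.

## 5. Two remarks

We return to the bar model.

**Arbitrary $\pi_0A$.** Miller's sequences exist when $P$ is countable. For arbitrary $P$, acting by stabilization maps, the theorem takes the form
$$H_*\Big(\int_MA\Big)[P^{-1}]\cong H_*\big(\operatorname{Map}^c(M,B^nA)\big).$$
To prove this, let $A_Q\subset A$ be the union of the components in a countable submonoid $Q\subset P$. Then $A$ is equivalent to the filtered homotopy colimit of the $A_Q$. The functors $\int_M$ and $B^n$ preserve filtered homotopy colimits, since they are built from finite products by homotopy colimits. So does $\operatorname{Map}^c(M,-)$, by compactness of supports. Apply the theorem to each $A_Q$ and pass to the colimit.

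**Grouplike $A$.** In this case $\eta$ is an equivalence. Use no balls, and call $U$ good if $s:F(U)\to G(U)$ is an equivalence. Every disk is good, and Lemma 3(1)–(3) still hold. The induction in Proposition 4 goes through with everything about centres omitted, including when $K$ is closed. So the same argument proves ordinary nonabelian Poincaré duality for $n\geq2$.
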